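# Cross-Free Convexity without Network Flows

Claude

*Autonomous unpublished manuscript*

## Abstract

Cooper and Živný proved that a Valued Constraint Satisfaction Problem (VCSP) can be solved in polynomial time if its objective is a sum of convex cardinality functions on a cross-free family of sets of assignments. We give a short proof of this theorem. It rests on one observation: if the ground set and all members of a cross-free family have integer weight, then so does every atom of the family. Counting equations then shows that the natural linear relaxation is exact. The proof needs no reduction to laminar families, no tree, no network and no integrality theorem. The same linear program solves renamable instances without finding a renaming.

## 1. Introduction

This paper concerns the following optimisation problem. Each of $n$ variables must receive a value from a finite domain. We are given several sets of variable-value assignments, and each set charges a convex function of the number of its members that are used. The aim is to minimise the total charge.

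The problem includes Max-2SAT and is therefore NP-hard. Cooper and Živný (2012, Theorem 4.5) showed that it is tractable when the sets are *cross-free*. This is the main result of their study of VCSPs of unbounded arity, and it is the theorem that we reprove. It covers nested soft global cardinality constraints, and it generalises the tractable class behind the joint-winner property (Cooper & Živný, 2011). Their classification of binary VCSPs by triangles is a separate matter, which we do not treat.

The original proof first makes the family laminar by complementing sets and merging cost functions. It arranges the resulting sets in a tree, extends the tree to a network, and matches solutions with integral flows. It then invokes an algorithm for integral minimum convex cost flow.

Two other routes are available. Following Iwamasa, Murota, and Živný (2018), Hirai, Iwamasa, Murota, and Živný (2019) observed that a cross-free convex objective is a sum of two M-convex functions, so that M-convex intersection applies. Alternatively, after complementation one can use the theorem of Edmonds (1970) that two laminar families together have a totally unimodular incidence matrix (see also Budish, Che, Kojima, & Milgrom, 2013). On all three routes, the fact that fractional solutions give no advantage is contained in the cited result.

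### 1.1 Contributions

We prove this fact directly, in two short steps (Lemma 3.3 and Proposition 3.4), working with the sets exactly as they are given. The only result we import is that linear programs can be solved in polynomial time.

The ingredients have precedents. The linearisation of a convex function is classical (Meyer, 1977). The count in Proposition 3.4 is the usual extreme-point argument for bipartite matching and matroid intersection (Lau, Ravi, & Singh, 2011). The splitting step in Lemma 3.3 is the idea behind tree popping in phylogenetics (Meacham, 1981). Proposition 3.4 could also be deduced from Edmonds' theorem, so we claim no new polyhedral fact. Our contribution is the proof, in which atoms take the place of all the structure theory of cross-free families.

### 1.2 Organisation of the Paper

Section 2 fixes notation. Section 3.1 states the theorem, Section 3.2 gives the algorithm, and Section 3.3 proves it correct. Section 3.4, which is not needed for the theorem, deals with renaming. Section 4 concludes.

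## 2. Preliminaries

### 2.1 Valued Constraint Satisfaction Problems

An instance has variables $v_1,\dots,v_n$ with non-empty finite domains $D_1,\dots,D_n$. The *block* of $v_j$ is $B_j=\{\langle v_j,b\rangle : b\in D_j\}$. The blocks partition the set $A$ of all variable-value assignments. A *solution* is a set $\mathbf x\subseteq A$ containing exactly one element of each block. The task is to find a solution of least cost, where costs lie in $\overline{\mathbb Q}_+=\mathbb Q_{\ge0}\cup\{\infty\}$.

For $p\in\mathbb R^A$ and $S\subseteq A$, the *weight* of $S$ is $p(S)=\sum_{a\in S}p_a$.

### 2.2 Linear Programming

A *vertex* of a linear program is a feasible point that is not the midpoint of two distinct feasible points.

**Theorem 2.1** (Khachiyan, 1979; see Grötschel, Lovász, & Schrijver, 1988). *Given a rational linear program with a bounded feasible region, one can in polynomial time either find an optimal vertex or determine that the program is infeasible.*

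## 3. Cross-Free and Convex VCSPs

### 3.1 Definition and Statement

Two sets $T,U\subseteq A$ *cross* if all four of $T\cap U$, $T\setminus U$, $U\setminus T$ and $A\setminus(T\cup U)$ are non-empty. A family is *cross-free* if no two of its members cross.

**Definition 3.1** (Cooper & Živný, 2012). *An instance is* convex *if its objective function is*
$$g(\mathbf x)=\sum_{i=1}^r g_i(|\mathbf x\cap A_i|),$$
*where $A_i\subseteq A$, each $\overline{\mathbb Q}_+$-valued function $g_i$ is finite precisely on an integer interval $[l_i,u_i]\subseteq[0,n]$, and the increments*
$$\delta_{ik}=g_i(k)-g_i(k-1)\qquad(l_i<k\le u_i)$$
*are non-decreasing in $k$. It is* cross-free convex *if, in addition, $A_1,\dots,A_r$ are cross-free.*

As in the original theorem, the sets $A_i$ and the functions $g_i$ are given explicitly. The functions need not be monotone, and neither the domains nor the sets are bounded in size. We assume $l_i\le u_i$, since otherwise every solution has infinite cost.

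**Theorem 3.2** (Cooper & Živný, 2012). *Cross-free convex VCSP instances can be solved in polynomial time.*

### 3.2 Algorithm for Cross-Free Convex VCSPs

Take a variable $p_a$ for each $a\in A$ and a variable $y_{ik}$ for each increment $\delta_{ik}$. Sums over $k$ range over $l_i<k\le u_i$. Consider the linear program

$$
\begin{aligned}
\text{minimise}\quad & \sum_{i=1}^r\Big(g_i(l_i)+\sum_k\delta_{ik}\,y_{ik}\Big)\\
\text{subject to}\quad & p(B_j)=1 && (j=1,\dots,n),\\
& p(A_i)=l_i+\sum_k y_{ik} && (i=1,\dots,r),\\
& 0\le p_a\le 1,\quad 0\le y_{ik}\le 1 && (\text{all } a,i,k).
\end{aligned}
\tag{LP}
$$

The algorithm finds an optimal vertex $(p,y)$ and returns $\{a : p_a=1\}$. If (LP) is infeasible, it reports that every solution has infinite cost.

### 3.3 Correctness of the Algorithm

The *atoms* of a family of subsets of $A$ are the classes of the equivalence relation "belongs to the same members of the family". The atoms partition $A$, and each member of the family is a union of atoms. A set $T$ *splits* a set $C$ if $C\cap T$ and $C\setminus T$ are both non-empty.

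**Lemma 3.3.** *Let $p\in\mathbb R^A$. If $A$ and all members of a cross-free family have integer weight, then so do all atoms of the family.*

*Proof.* Add the members one at a time, starting from the empty family, whose only atom is $A$. A new member $T$ splits at most one of the current atoms. Indeed, given two atoms, some earlier member $U$ contains one and is disjoint from the other, and if $T$ split both then $T$ would cross $U$.

If $T$ splits no atom, nothing changes. If it splits $C$, then $T\setminus C$ is a union of current atoms. Hence the two new atoms have integer weights $p(C\cap T)=p(T)-p(T\setminus C)$ and $p(C\setminus T)=p(C)-p(C\cap T)$. $\square$

**Proposition 3.4.** *If $A_1,\dots,A_r$ are cross-free, then $p\in\{0,1\}^A$ at every vertex $(p,y)$ of* (LP).

*Proof.* Let $(p,y)$ be feasible, and suppose that $F=\{a:0<p_a<1\}$ is non-empty. Call $A_i$ *tight* if $p(A_i)$ is an integer. Since $p(A)=n$, Lemma 3.3 shows that the atoms of the family of tight sets have integer weight. So do the blocks. A set of integer weight cannot contain exactly one element of $F$. Therefore at most $|F|/2$ atoms and at most $|F|/2$ blocks meet $F$.

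For a vector $d\in\mathbb R^A$ vanishing outside $F$, impose $d(X)=0$ for each of these atoms and blocks $X$. This gives at most $|F|$ homogeneous equations in $|F|$ unknowns. They are dependent, because the atom equations and the block equations both sum to $d(F)=0$. So there is a solution $d\neq0$, and it vanishes in total on every block and on every tight set.

If $A_i$ is not tight, then $0<y_{ik}<1$ for some $k$. Choose one such $k$ and put $e_{ik}=d(A_i)$. Let all other entries of $e$ be zero. Both points $(p,y)\pm\varepsilon(d,e)$ satisfy the equations of (LP). For small $\varepsilon>0$ they also satisfy the bounds, since only coordinates strictly between 0 and 1 move. Thus $(p,y)$ is not a vertex. $\square$

*Proof of Theorem 3.2.* Fix $p$ to be the indicator vector of a solution $\mathbf x$, and write $z_i=|\mathbf x\cap A_i|$. A feasible $y$ exists exactly when $l_i\le z_i\le u_i$ for all $i$, that is, when $g(\mathbf x)<\infty$. As the increments are non-decreasing, a cheapest such $y$ has $y_{ik}=1$ for $k\le z_i$ and $y_{ik}=0$ otherwise. Its objective value telescopes to $g(\mathbf x)$.

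Consequently, if (LP) is infeasible, then every solution has infinite cost. Otherwise, the optimum of (LP) is at most the cost of any solution. By Proposition 3.4, the vector $p$ at an optimal vertex is the indicator vector of a solution, and by the preceding paragraph the cost of that solution equals the optimum of (LP).

Finally, (LP) has at most $|A|+rn$ variables and $n+r$ equations, so Theorem 2.1 gives polynomial running time. $\square$

**Example 3.5.** Cross-freeness is used only in Lemma 3.3, which fails without it. Take three Boolean variables, and let $a,b,c$ be their assignments to the value 1. Require exactly one element of each of the pairwise crossing sets $\{a,b\}$, $\{b,c\}$ and $\{a,c\}$. No solution does this, yet $p\equiv\frac12$ is feasible. All three sets are tight, while the atom $\{a\}$ has weight $\frac12$.

### 3.4 Renamable Cross-Free Convex VCSPs

Call $S,S'\subseteq A$ *equivalent* if there are $c\in\mathbb Z$ and $\sigma\in\{1,-1\}$ such that $p(S')=c+\sigma p(S)$ for every $p\in\mathbb R^A$ with $p(B_1)=\dots=p(B_n)=1$.

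Complementing a set yields an equivalent set, as does adding or removing a whole block. These are the operations considered by Hirai et al. (2019). Over Boolean domains, negating every literal of $S$ also yields an equivalent set, of weight $|S|-p(S)$. This is the *renaming* of Cooper and Živný (2012).

**Corollary 3.6.** *The algorithm of Section 3.2 solves any convex instance whose sets $A_1,\dots,A_r$ are respectively equivalent to cross-free sets $A'_1,\dots,A'_r$. The sets $A'_i$ need not be known.*

*Proof.* In the proof of Proposition 3.4, use the atoms of $\{A'_i : A_i\text{ is tight}\}$. The members of this family have integer weight, so we obtain $d\neq 0$ as before, with $d(A'_i)=0$ whenever $A_i$ is tight. Both $p$ and $p+d$ give every block weight 1, so $d(A_i)=\pm d(A'_i)=0$ for these $i$. The rest of the argument is unchanged. $\square$

In particular, renamable cross-free convex instances can be solved without the 2-SAT computation of Cooper and Živný (2012, Theorem 4.16). We do not address the recognition of such instances.

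## 4. Conclusions

We have proved the tractability of cross-free convex VCSPs from the linear relaxation alone. Each hypothesis is used once: cross-freeness gives the atoms integer weight, and convexity makes the relaxation charge each solution its true cost.

The gain is in the proof and not in speed. We obtain the polynomial time asserted by the theorem, but not the explicit running-time bound that Cooper and Živný derive separately for their flow algorithm.
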